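\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the Euler--Maruyama rate]{Regularization by regular noise:
a short proof of the Euler--Maruyama rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stochastic equation with drift $b\in\cC^\alpha$ and additive fractional
noise of non-integer Hurst index $H>1$, where $\alpha>1-\frac1{2H}$. Song, Ling and
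Wang proved that its Euler--Maruyama scheme $X^n$ converges strongly to the solution
$X$ at rate $n^{-1}$, through three applications of a shifted stochastic sewing lemma.
We give a short self-contained proof, which consists of Burkholder's inequality and
one estimate at a fixed time. It reaches the endpoint H\"older exponent in time, and
it yields the well-posedness of the equation without assuming it. The same estimate
identifies the limit of $n(X-X^n)$ with no compactness argument.
\end{abstract}
\maketitle

\section{Introduction}

Starting from a two-sided $d$-dimensional Brownian motion $W$, Mandelbrot and Van Ness
\cite{MVN} construct fractional Brownian motion of index $H\in(0,1)$ as
\begin{equation}\label{eq:MVN}
B^H_t=\int_{-\infty}^0\big((t-u)^{H-\frac12}-(-u)^{H-\frac12}\big)\dd W_u
+\int_0^t(t-u)^{H-\frac12}\dd W_u .
\end{equation}
The recursion $B^H_t:=\int_0^tB^{H-1}_s\dd s$ extends this family to all non-integer
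$H>1$. The new processes have continuously differentiable paths, and yet they
regularize. Gerencs\'er \cite{Ger} showed that
\begin{equation}\label{eq:SDE}
X_t=x_0+\int_0^tb(X_r)\dd r+B^H_t,\qquad t\in[0,1],
\end{equation}
has a unique strong solution if $b\in\cC^\alpha$ and $\alpha>1-\frac1{2H}$, which is the
condition known from \cite{CG} for $H<1$. This note concerns the Euler--Maruyama scheme
\begin{equation}\label{eq:EM}
X^n_t=x_0^n+\int_0^tb(X^n_{k_n(r)})\dd r+B^H_t,\qquad k_n(r):=\lfloor nr\rfloor/n .
\end{equation}

For $H<1$, Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtained the strong order
$(\frac12+\alpha H)\wedge1$, up to an arbitrarily small loss, from Girsanov's theorem
and L\^e's stochastic sewing lemma \cite{Le}. For $H>1$, where Girsanov's theorem
is in general unavailable, Song, Ling and Wang \cite{SLW} proved order $1$ and found
the limit of $n(X-X^n)$. They split the error into a stability term, a drift
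discretization term and a noise discretization term. Each term requires a choice of
germ, a verification of the two hypotheses of the shifted sewing lemma of \cite{Ger},
and an identification of the sewn process. We know of no other proof. Shifted sewing
is also the main tool in the recent work \cite{Mor} on Lipschitz drifts and $H<1$.

We reprove both theorems of \cite{SLW} by a shorter route, based on three observations.
\begin{enumerate}
\item The error is Lipschitz in time. By a short absorption argument, it is therefore
enough to bound the conditional \emph{mean} of its derivative at one fixed time.
No process has to be constructed or identified.
\item The standard deviation of the noise can be treated as an extra space variable.
Since $H>1$, replacing $r$ by $k_n(r)$ moves this variable by $O(n^{-1})$. The three
error terms then become a single difference of one function on a half-space.
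\item A priori estimates are needed for the scheme only, and they follow from one
scalar inequality. Of $X$ we use only that it is adapted and solves \eqref{eq:SDE}.
\end{enumerate}

Several ingredients come from earlier work. Freezing the drift at its conditional
expectation, the predictability exponent $1+\alpha H$, and their combination with
second differences of the heat semigroup are ideas of \cite{Ger}, used for Euler schemes
in \cite{BDG-Levy,SLW}. Lemma~\ref{lem:pred} is a version of \cite[Lemma 4.1]{SLW}, whose
proof also notes that the drift of the scheme is known one step ahead.
Lemma~\ref{lem:mart} is essentially the degenerate case of \cite{Le} in which the
process is already given; for stationary sequences compare \cite{PUW}. The series in
Lemma~\ref{lem:key} is a fixed-time counterpart of the refinement of partitions in
sewing. None of these results is used as a black box.

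\subsection*{Organization of the paper}
Section~\ref{sec:main} fixes notation and states the two theorems.
Section~\ref{sec:tools} contains a martingale inequality and the Gaussian facts we
need. The rate is proved in Section~\ref{sec:rate}. Section~\ref{sec:opt}, which is not
needed for the rate, treats the limit of the rescaled error.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Preliminaries}
Let $(\cF_t)$ be the completed filtration generated by the increments of $W$. We write
$B=B^H$, $\E^s=\E(\,\cdot\,|\cF_s)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. A solution
of \eqref{eq:SDE} is a continuous adapted process satisfying it almost surely. The
points $x_0,x_0^n\in\R^d$ are deterministic.

For $\alpha\in(0,1]$, the space $\cC^\alpha$ consists of the scalar or vector-valued
functions, on $\R^d$ or on $[0,1]$, for which
\[
\|f\|_{\cC^\alpha}:=\sup_x|f(x)|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}<\infty .
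\]
In particular $\cC^1$ contains all bounded Lipschitz functions. For a process $Y$ and
$\gamma\in(0,1]$ we put
\[
[Y]_{C^\gamma_p[S,T]}:=\sup_{S\le s<t\le T}\frac{\|Y_t-Y_s\|_p}{(t-s)^\gamma},\qquad
\|Y\|_{C^\gamma_p[S,T]}:=\sup_{S\le t\le T}\|Y_t\|_p+[Y]_{C^\gamma_p[S,T]},
\]
and we omit the interval when it is $[0,1]$.

The conditional standard deviation $D_u(\xi):=(\E^u|\xi-\E^u\xi|^2)^{1/2}$ is subadditive
in $\xi$, and $D_u(\xi)^2\le\E^u|\xi-\zeta|^2$ for every $\cF_u$-measurable $\zeta$.
Taking $\zeta=f(\E^u\xi)$ or $\zeta=0$ for the variable $f(\xi)$, and using Jensen's
inequality, we get
\begin{equation}\label{eq:Df}
D_u(f(\xi))\le\|f\|_{\cC^\alpha}\big(D_u(\xi)^\alpha\wedge1\big).
\end{equation}
Jensen's inequality also gives, for $v\ge u$ and $p\ge2$,
\begin{equation}\label{eq:Jensen}
\E^u|\E^v\xi-\E^u\xi|^2\le D_u(\xi)^2,\qquad
\big\|(\E^u|\xi|^2)^{1/2}\big\|_p\le\|\xi\|_p .
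\end{equation}
The symbol $\lesssim$ hides a deterministic constant that depends only on
$p,d,\alpha,H,\|b\|_{\cC^\alpha}$.

\subsection{Main results}
The following is in force throughout.
\begin{assumption}\label{ass}
$H>1$ is not an integer, $1-\frac1{2H}<\alpha\le1$, and $b\in\cC^\alpha(\R^d;\R^d)$.
\end{assumption}
We set $\theta:=1+(\alpha-1)H$. The assumption gives $\frac12<\theta\le\alpha\le\alpha H$.

\begin{theorem}\label{thm:rate}
Let $X$ be any solution of \eqref{eq:SDE} and let $X^n$ be given by \eqref{eq:EM}. For
each $p\ge1$ there is $C=C(p,d,\alpha,H,\|b\|_{\cC^\alpha})$ such that, for all $n\ge1$
and $0<\gamma\le\theta$,
\[
\|X-X^n\|_{C^\gamma_p}\le C\big(|x_0-x_0^n|+n^{-1}\big).
\]
\end{theorem}

\begin{remark}
For $\gamma<\theta$ this is \cite[Theorem 2.2]{SLW}. As $p$ is arbitrary, Kolmogorov's
criterion gives the same bound for $\|\sup_{t\le1}|X_t-X^n_t|\|_p$.
\end{remark}

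The next theorem contains \cite[Theorem 2.4]{SLW}, where the convergence is stated in
probability at fixed times.

\begin{theorem}\label{thm:limit}
Let $X$ solve \eqref{eq:SDE} and let $x_0^n=x_0$.
\begin{enumerate}
\item[(i)] There is a linear map $\cH$ from $\cC^\alpha(\R^d)$ to continuous adapted
processes such that $\|\cH f\|_{C^\theta_p}\lesssim\|f\|_{\cC^\alpha}$ for every $p\ge2$,
and $\cH g=\int_0^\cdot\nabla g(X_r)\dd r$ almost surely for every $g\in\cC^1$.
\item[(ii)] For every $\gamma\in(\frac12,\theta)$, the Young equation
\begin{equation}\label{eq:c}
c_t=\int_0^t\mathrm d(\cH b)_r\,c_r+\tfrac12\big(b(X_t)-b(x_0)\big)
\end{equation}
almost surely has a unique solution in $\cC^\gamma([0,1])$, and
$\|n(X-X^n)-c\|_{\cC^\gamma}\to0$ in $L^p$ for every $p\geq 1$.
\item[(iii)] If $b$ is not constant, then $c\not\equiv0$ with positive probability.
Hence the rate $n^{-1}$ cannot be improved.
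\end{enumerate}
\end{theorem}

\noindent\textbf{Idea of the analysis.}
The error $Z=X-X^n$ has derivative $b(X^n_r+Z_r)-b(X^n_{k_n(r)})$. If the drift parts of
the two arguments were known at time $s$, Gaussian smoothing would bound the
$\cF_s$-conditional mean of this derivative by $(r-s)^{\theta-1}$ times a quantity of
size $\|Z_r\|_p+n^{-1}$. They are not known, so we reveal them gradually, at times $r-h$
with $h$ decreasing geometrically. The step at scale $h$ costs a factor $h^{2\theta-1}$,
and these costs are summable because $\theta>\frac12$. The same inequality
$\theta>\frac12$ lets us pass from conditional means to $L^p$ norms.

\section{Auxiliary tools}\label{sec:tools}

\subsection{A martingale inequality}
By the inequalities of Burkholder \cite{Bur} and Minkowski, $\R^d$-valued martingale
differences $\xi_i$ satisfy
$\|\sum_i\xi_i\|_p\le C_{p,d}(\sum_i\|\xi_i\|_p^2)^{1/2}$ for $p\ge2$.

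\begin{lemma}\label{lem:mart}
Let $p\ge2$ and let $A$ be adapted with $\|A\|_{C^\theta_p[S,T]}<\infty$. If
$\|\E^s(A_t-A_s)\|_p\le\Gamma(t-s)^\theta$ for all $S\le s<t\le T$, then
$[A]_{C^\theta_p[S,T]}\lesssim\Gamma$.
\end{lemma}

\begin{proof}
Write $[A]$ for the seminorm. Cut $[s,t]$ into $m$ intervals of length $h=(t-s)/m$.
The increment of $A$ over each of them is the sum of its conditional mean, of norm at
most $\Gamma h^\theta$, and a martingale difference, of norm at most $2[A]h^\theta$. Thus
$\|A_t-A_s\|_p\le(m\Gamma+2C_{p,d}\sqrt m\,[A])h^\theta$, and so
\[
[A]\le m^{1-\theta}\Gamma+2C_{p,d}\,m^{\frac12-\theta}[A].
\]
Fix $m$ with $2C_{p,d}\,m^{\frac12-\theta}\le\frac12$ and absorb the last term.
\end{proof}

\subsection{Fractional Brownian motions}
We need two properties of the noise. First, $\dot B=B^{H-1}$ is a continuous Gaussian
process, so $\sup_{[0,1]}|\dot B|$ has all moments and $\|B_t-B_s\|_p\lesssim|t-s|$.
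Second, integrating \eqref{eq:MVN} in time $\lfloor H\rfloor$ times and applying the
stochastic Fubini theorem shows that, for $0\le s\le t$, the variable $B_t-\E^sB_t$ is a
fixed positive multiple of $\int_s^t(t-u)^{H-1/2}\dd W_u$. Hence, for all $s,t\in[0,1]$,
it is independent of $\cF_s$ and distributed as $\sigma_{t-s}N$. Here $N$ is a standard
Gaussian vector and
\[
\sigma_t:=\kappa\,(t\vee0)^H,\qquad \kappa=\kappa(H)>0 .
\]
Since $H>1$, the function $\sigma$ is Lipschitz on $[-1,1]$.

Given $f\in\cC^\alpha$, define $F(x,\ell):=\E f(x+\ell N)$ on the half-space
$\R^d\times[0,\infty)$. We call $\ell$ the \emph{height} of the point $(x,\ell)$ and
identify $y\in\R^d$ with $(y,0)$. For $\cF_s$-measurable $\zeta$ we then have
\begin{equation}\label{eq:cond}
\E^sf(B_t+\zeta)=F(\E^sB_t+\zeta,\sigma_{t-s}),\qquad s,t\in[0,1].
\end{equation}

\begin{lemma}\label{lem:heat}
Let $\|f\|_{\cC^\alpha}\le1$ and $y\in\R^d$, and let $a,a'$ be points of heights
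$\ell\ge\ell'\ge0$. Then
\begin{align}
|F(a)-F(a')|&\lesssim\ell^{\alpha-1}|a-a'| &&\text{if }\ell>0,\label{eq:F1}\\
|F(a+y)-F(a)-F(a'+y)+F(a')|&\lesssim(\ell')^{\alpha-2}|a-a'|\,|y|
&&\text{if }\ell'>0.\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}
A derivative of order $k\ge1$ in $(x,\ell)$ of the density of $\ell N$ has the form
$\ell^{-d-k}\psi(x/\ell)$, where $\psi$ is a Schwartz function of integral zero. The
corresponding derivative of $F$ equals
$\ell^{-k}\int\psi(z)(f(x-\ell z)-f(x))\dd z$. Therefore
$|\nabla^kF(x,\ell)|\lesssim\ell^{\alpha-k}$ for $k=1,2$, with $\nabla$ taken in all
$d+1$ variables. The case $k=2$ gives \eqref{eq:F2}. The case $k=1$ gives \eqref{eq:F1},
because $a'+\lambda(a-a')$ has height at least $\lambda\ell$ and
$\int_0^1\lambda^{\alpha-1}\dd\lambda<\infty$.
\end{proof}

\section{Strong convergence rate}\label{sec:rate}

Let $\varphi^n:=X^n-B$ be the drift part of the scheme, and call the multiples of $1/n$ in
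$[0,1]$ grid points. We first measure how well $\varphi^n$ can be predicted.

\begin{lemma}\label{lem:pred}
Let $u\in[0,1]$ and $h\in(0,1]$. For every grid point $q\le u+h$, almost surely,
\[
D_u\big(b(X^n_q)\big)\lesssim h^{\alpha H},\qquad D_u(\varphi^n_q)\lesssim h^{1+\alpha H}.
\]
\end{lemma}

\begin{proof}
Let $L=\|b\|_{\cC^\alpha}$ and let $m$ be the maximum of $D_u(X^n_q)$ over these grid
points. Up to an $\cF_u$-measurable term, $\varphi^n_q$ is a linear combination of the
variables $b(X^n_{q'})$, $q'\le q$, with nonnegative weights of sum at most $h$. So
\eqref{eq:Df} gives
\[
D_u\big(b(X^n_q)\big)\le L(m^\alpha\wedge1),\qquad D_u(\varphi^n_q)\le Lh(m^\alpha\wedge1),
\]
and it suffices to show $m\lesssim h^H$. From $X^n=B+\varphi^n$ we get
\[
m\le\sqrt d\,\kappa h^H+Lh(m^\alpha\wedge1).
\]
If $Lh^\theta>\frac12$, then $m\lesssim1\lesssim h^H$. If $Lh^\theta\le\frac12$, then on
the event $\{m>h^H\}$ we have $Lhm^\alpha\le Lh^\theta m\le m/2$, and hence
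$m\le2\sqrt d\,\kappa h^H$.
\end{proof}

The following estimate is the core of the proof.

\begin{lemma}\label{lem:key}
Let $p\ge2$, $f\in\cC^\alpha$ and $0\le s<r\le1$. Let $Z$ be any adapted process with
$\|Z\|_{C^\theta_p[s,r]}<\infty$. Then
\begin{multline*}
\big\|\E^s\big[f(X^n_r+Z_r)-f(X^n_{k_n(r)})\big]\big\|_p\\
\lesssim\|f\|_{\cC^\alpha}(r-s)^{\theta-1}
\Big(\|Z_r\|_p+n^{-1}+(r-s)^\theta[Z]_{C^\theta_p[s,r]}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Assume $\|f\|_{\cC^\alpha}\le1$. Write $q=k_n(r)$, $K=\|Z_r\|_p+n^{-1}$ and
$[Z]=[Z]_{C^\theta_p[s,r]}$. With
\[
\eta:=\varphi^n_q,\qquad w:=Z_r+(r-q)b(X^n_q),
\]
we have $X^n_r+Z_r=B_r+\eta+w$, $X^n_q=B_q+\eta$ and $\|w\|_p\lesssim K$. For $j\ge0$ set
\[
h_j:=(\tfrac23)^j(r-s),\qquad u_j:=r-h_j,\qquad\eta_j:=\E^{u_j}\eta,\qquad w_j:=\E^{u_j}w .
\]
Lemma~\ref{lem:pred}, the bound $\|D_{u_j}(Z_r)\|_p\le\|Z_r-Z_{u_j}\|_p$ and
$\alpha H\ge\theta$ give
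\begin{equation}\label{eq:dev}
D_{u_j}(\eta)\lesssim h_j^{1+\alpha H}=h_j^{H+\theta},\qquad
\|D_{u_j}(w)\|_p\lesssim h_j^\theta\big([Z]+n^{-1}\big).
\end{equation}
In particular $\eta_j\to\eta$ and $w_j\to w$ in $L^2$. As $f$ is bounded and continuous,
\[
G_j:=f(B_r+\eta_j+w_j)-f(B_q+\eta_j)\longrightarrow f(X^n_r+Z_r)-f(X^n_q)\quad\text{in }L^p .
\]
It is thus enough to bound $\|\E^sG_0\|_p+\sum_{j\ge0}\|\E^s(G_{j+1}-G_j)\|_p$.

For $v\in[u_j,r]$, formula \eqref{eq:cond} reads $\E^vG_j=F(a)-F(a')$, where
\[
a:=(\E^vB_r+\eta_j+w_j,\ \sigma_{r-v}),\qquad a':=(\E^vB_q+\eta_j,\ \sigma_{q-v}).
\]
These two points are close:
\begin{equation}\label{eq:close}
\|a-a'\|_p\le\|B_r-B_q\|_p+\|w\|_p+|\sigma_{r-v}-\sigma_{q-v}|\lesssim K .
\end{equation}
Taking $j=0$ and $v=s$, we obtain from \eqref{eq:F1} that
\begin{equation}\label{eq:G0}
\|\E^sG_0\|_p\lesssim(r-s)^{\theta-1}K .
\end{equation}

Now fix $j\ge0$ and take $v=u_{j+1}$. With $y:=\eta_{j+1}-\eta_j$ and $z:=w_{j+1}-w_j$,
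formula \eqref{eq:cond} gives $\E^vG_{j+1}=F(a+y+z)-F(a'+y)$. Hence
\begin{multline*}
\E^v(G_{j+1}-G_j)=\big[F(a+y+z)-F(a+y)\big]\\
+\big[F(a+y)-F(a)-F(a'+y)+F(a')\big].
\end{multline*}
The height of $a$ is $\kappa h_{j+1}^H$, so the first bracket is
$\lesssim h_j^{\theta-1}|z|$ by \eqref{eq:F1}. For the second, note that $\eta$ is a
function of the scheme at grid points strictly before $q$. If $u_j\ge q-\frac1n$, then
$y=0$ and the bracket vanishes. Otherwise $h_j>(r-q)+\frac1n>2(r-q)$, so that
\[
q-v=\tfrac23h_j-(r-q)\ge\tfrac16h_j .
\]
Then $a'$ has height at least $\kappa(h_j/6)^H$, and \eqref{eq:F2} bounds the bracket by a
constant times $h_j^{\theta-1-H}|a-a'|\,|y|$. In both cases, the conditional
Cauchy--Schwarz inequality and \eqref{eq:Jensen} yield
\[
|\E^{u_j}(G_{j+1}-G_j)|\lesssim h_j^{\theta-1}D_{u_j}(w)
+h_j^{\theta-1-H}D_{u_j}(\eta)\big(\E^{u_j}|a-a'|^2\big)^{1/2}.
\]
Since $s\le u_j$, it follows from \eqref{eq:dev}, \eqref{eq:close} and \eqref{eq:Jensen} that
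\[
\|\E^s(G_{j+1}-G_j)\|_p\lesssim h_j^{2\theta-1}\big([Z]+K\big).
\]
As $2\theta>1$, the sum over $j$ is $\lesssim(r-s)^{2\theta-1}([Z]+K)$. Together with
\eqref{eq:G0} and $r-s\le1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
It suffices to treat $p\ge2$ and $\gamma=\theta$. The process $Z=X-X^n$ satisfies
\[
Z_t-Z_s=\int_s^t\big(b(X^n_r+Z_r)-b(X^n_{k_n(r)})\big)\dd r ,
\]
so $\|Z\|_{C^\theta_p}<\infty$ because $b$ is bounded. Let $[S,T]\subset[0,1]$ have
length at most $\Delta$, and write $[Z]=[Z]_{C^\theta_p[S,T]}$. For $r\in[S,T]$ we have
$\|Z_r\|_p\le\|Z_S\|_p+\Delta^\theta[Z]$. Integrating Lemma~\ref{lem:key} over
$r\in[s,t]\subset[S,T]$ therefore gives
\[
\|\E^s(Z_t-Z_s)\|_p\lesssim(t-s)^\theta\big(\|Z_S\|_p+n^{-1}+\Delta^\theta[Z]\big).
\]
By Lemma~\ref{lem:mart}, $[Z]\le C_0(\|Z_S\|_p+n^{-1}+\Delta^\theta[Z])$ with
$C_0=C_0(p,d,\alpha,H,\|b\|_{\cC^\alpha})$. Choose $\Delta$ so that
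$C_0\Delta^\theta=\frac12$. Then
\[
[Z]\le2C_0\big(\|Z_S\|_p+n^{-1}\big),\qquad
\sup_{r\in[S,T]}\|Z_r\|_p+n^{-1}\le2\big(\|Z_S\|_p+n^{-1}\big).
\]
Apply this on $\lceil1/\Delta\rceil$ consecutive intervals, starting from $Z_0=x_0-x_0^n$.
\end{proof}

\begin{remark}
Well-posedness was not used, and it follows. Uniqueness holds because every solution is
the limit of the schemes started at $x_0$. For existence, consider two such schemes. The
derivative of $Z=X^m-X^n$ is
\[
\big[b(X^n_r+Z_r)-b(X^n_{k_n(r)})\big]-\big[b(X^m_r)-b(X^m_{k_m(r)})\big].
\]
Lemma~\ref{lem:key} applies to both brackets, to the second with $m$ in place of $n$ and
$0$ in place of $Z$. The proof above then gives
$\|X^m-X^n\|_{C^\theta_p}\lesssim m^{-1}+n^{-1}$. By Kolmogorov's criterion, $X^n$
converges uniformly in probability, and the limit solves \eqref{eq:SDE}.
\end{remark}

\section{Optimality}\label{sec:opt}

As in \cite{DGL,SLW}, we define $\cH$ by continuity. We then show that $n(X-X^n)$ solves
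\eqref{eq:c} up to a vanishing remainder, on the original probability space. In this
section $x_0^n=x_0$, and constants may also depend on the exponents $\beta,\gamma,\gamma'$
introduced below.

We recall two standard facts on Young integrals \cite{You}. Let $\gamma>\frac12$ and let
$A\in\cC^\gamma([0,1])$ be matrix-valued. First,
$\|\int_0^\cdot\mathrm dA\,y\|_{\cC^\gamma}\lesssim\|A\|_{\cC^\gamma}\|y\|_{\cC^\gamma}$.
Second, for $R\in\cC^\gamma$ the equation $y=\int_0^\cdot\mathrm dA\,y+R$ has a unique
solution in $\cC^\gamma$, obtained by contraction on short intervals, and
\begin{equation}\label{eq:Young}
\|y\|_{\cC^\gamma}\le\Phi(\|A\|_{\cC^\gamma})\,\|R\|_{\cC^\gamma}
\end{equation}
for an increasing function $\Phi$ that depends only on $\gamma$ and $d$.

Assumption~\ref{ass} remains true when $\alpha$ is replaced by any
$\beta\in(1-\frac1{2H},\alpha]$. For such $\beta$ put $\theta_\beta:=1+(\beta-1)H$. Apply
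Lemma~\ref{lem:key} to $Z=X-X^n+x$ with $x\in\R^d$, and use Theorem~\ref{thm:rate} and
then Lemma~\ref{lem:mart}. For $p\ge2$ this gives
\begin{align}
\big\|\E^s\big[f(X_r+x)-f(X^n_{k_n(r)})\big]\big\|_p
&\lesssim\|f\|_{\cC^\beta}(r-s)^{\theta_\beta-1}\big(|x|+n^{-1}\big),\label{eq:point}\\
\Big\|\int_0^\cdot\big(f(X_r+x)-f(X^n_{k_n(r)})\big)\dd r\Big\|_{C^{\theta_\beta}_p}
&\lesssim\|f\|_{\cC^\beta}\big(|x|+n^{-1}\big).\label{eq:int}
\end{align}
We write $f_\eps(x):=\E f(x+\eps N)$. For $f\in\cC^\alpha$ we have
$\|f_\eps\|_{\cC^\beta}\le\|f\|_{\cC^\beta}$, and $\|f_\eps-f\|_{\cC^\beta}\to0$ as
$\eps\to0$ if $\beta<\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(i) Let $f$ be smooth with bounded derivatives. In \eqref{eq:int} let $n\to\infty$, divide
by $|x|$, and let $x\to0$ along the coordinate axes. We obtain
$\|\int_0^\cdot\nabla f(X_r)\dd r\|_{C_p^{\theta_\beta}}\lesssim\|f\|_{\cC^\beta}$.
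Hence, for $f\in\cC^\alpha$, the limit
$\cH f:=\lim_{\eps\to0}\int_0^\cdot\nabla f_\eps(X_r)\dd r$ exists in $C_p^{\theta_\beta}$
for all $\beta<\alpha$ and $p\ge2$. It is adapted and linear in $f$, and it satisfies
\begin{equation}\label{eq:H}
\|\cH f\|_{C_p^{\theta_\beta}}\lesssim\|f\|_{\cC^\beta}
\qquad\text{for all }\beta\in(1-\tfrac1{2H},\alpha].
\end{equation}
We take the continuous version provided by Kolmogorov's criterion.

If $g\in\cC^1$, then $\nabla g_\eps\to\nabla g$ boundedly and almost everywhere. So the
formula for $\cH g$ follows once we know that $X_r$ has a density for $r>0$. For this we
use the argument of Debussche and Romito \cite{DR}. Fix $\beta<\alpha$ and $r>0$. Taking
$s=0$ and $n\to\infty$ in \eqref{eq:point} gives
$|\E f(X_r+x)-\E f(X_r)|\le C_r\|f\|_{\cC^\beta}|x|$. For Borel $\phi$ with $|\phi|\le1$
and $\eps\le1$ we have $\|\phi_\eps\|_{\cC^\beta}\lesssim\eps^{-\beta}$ and
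$\phi_{2\eps}=(\phi_\eps)_{\sqrt3\eps}$, whence
$|\E\phi_{2\eps}(X_r)-\E\phi_\eps(X_r)|\le C'_r\eps^{1-\beta}$. With $N$ independent of
$X$, the absolutely continuous laws of $X_r+2^{-k}N$ thus converge in total variation,
necessarily to the law of $X_r$.

(ii) Choose $\beta<\alpha$ and $\gamma'$ with $\gamma<\gamma'<\theta_\beta$. The paths of
$\cH b$ and $b(X)$ lie in $\cC^\gamma$, so \eqref{eq:c} has a unique solution $c$. Put
$c^n:=n(X-X^n)$. By Theorem~\ref{thm:rate} and Kolmogorov's criterion,
$\|c^n\|_{\cC^{\gamma'}}$ is bounded in every $L^p$, uniformly in $n$. For
$f\in\cC^\alpha$ define
\[
R^n_t(f):=n\int_0^t\big(f(X_r)-f(X^n_{k_n(r)})\big)\dd r
-\int_0^t\mathrm d(\cH f)_r\,c^n_r-\tfrac12\big(f(X_t)-f(x_0)\big).
\]
Then $c^n-c=\int_0^\cdot\mathrm d(\cH b)\,(c^n-c)+R^n(b)$. By \eqref{eq:Young} and the
uniform moment bounds, it suffices to show that $\|R^n(b)\|_{\cC^\gamma}\to0$ in
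probability.

The map $R^n$ is linear, and
\begin{equation}\label{eq:R}
\sup_n\E\|R^n(f)\|_{\cC^{\gamma'}}\lesssim\|f\|_{\cC^\beta}.
\end{equation}
Indeed, for the first term use \eqref{eq:int} with $x=0$ and Kolmogorov's criterion. For
the second use \eqref{eq:H}, Kolmogorov's criterion, Young's estimate and the
Cauchy--Schwarz inequality. For the third use $\gamma'<\beta$ and
$\E\sup|\dot X|\lesssim1$. Since $\|b-b_\eps\|_{\cC^\beta}\to0$, it remains to treat
$f=b_\eps$ with $\eps$ fixed. By \eqref{eq:R} and interpolation, we need only show that
$\sup_t|R^n_t(f)|\to0$ in probability.

The path $\psi=f(X)$ is continuously differentiable, and
\begin{multline*}
R^n_t(f)=\Big[n\int_0^t(\psi_r-\psi_{k_n(r)})\dd r-\tfrac12(\psi_t-\psi_0)\Big]\\
+\int_0^t\Big(n\big(f(X_{k_n(r)})-f(X^n_{k_n(r)})\big)-\nabla f(X_r)c^n_r\Big)\dd r .
\end{multline*}
Uniformly in $r$ we have
$n(\psi_r-\psi_{k_n(r)})=n(r-k_n(r))\dot\psi_{k_n(r)}+o(1)$, and $n(r-k_n(r))$ has mean
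$\frac12$ on each grid cell. So the square bracket tends to zero uniformly in $t$, almost
surely. By Taylor's formula, the last integrand is bounded by
\[
C_f\,n^{-\gamma}\|c^n\|_{\cC^\gamma}\big(1+\|c^n\|_{\cC^\gamma}+\sup|\dot X|\big),
\]
which tends to zero in probability. This proves (ii).

(iii) Suppose that $b\ne b(x_0)$ on the ball of centre $y$ and radius $2\delta$. Take
$s\in[0,1)$ with $(1-s)\sup|b|\le\delta$. The variable $Y=X_s+B_1-B_s$ satisfies
$|X_1-Y|\le\delta$, and given $\cF_s$ it is a nondegenerate Gaussian vector. So the event
$\{|Y-y|<\delta\}$ has positive probability. On this event $b(X_1)\ne b(x_0)$, and
\eqref{eq:c} excludes $c\equiv0$.
\end{proof}

\end{document}
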